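\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}

\title{\textbf{On the multiplicities and close pairs\\ of the zeros of the $\zeta$ function}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Riemann hypothesis, Montgomery (1973) showed that the mean multiplicity of a zero of $\zeta$ is at most $\frac43$, and refinements of his argument have lowered this constant to $1.3208$. We lower it to $1.2895$, and show that the bound persists when very close zeros are treated as coincident. This narrows the known range for long averages of Montgomery's function $F(\alpha)$, improving on Carneiro, Milinovich and Ramos (2025), and shows that $85.52\%$ of the zeros are distinct, improving on Xu (2026). Moreover, we prove that at most $\frac1{44}$ of the zeros have multiplicity three or more, and that at least $\frac{65}{66}$ of the zeros of $\xi'$ are simple. The tools are the functional equation, the explicit formula and the large sieve, and every constant comes from elementary integrals.
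\end{abstract}

\section{Introduction}

All nontrivial zeros $\rho=\frac12+i\gamma$ of $\zeta$ are expected to be simple. Let $m_\rho$ be the multiplicity of $\rho$, let $N(T)$ count the zeros with $0<\gamma\leq T$, and put $N^*(T)=\sum_{0<\gamma\leq T}m_\rho$. Here and below, sums over zeros are taken with multiplicity, and the Riemann hypothesis (RH) is assumed. A proof of RH has been announced by Alp\"oge (see \cite{Liu26}); we keep it as a hypothesis.

Montgomery \cite{Mon73} introduced the even, nonnegative function
\[
F(\alpha,T)=\frac1{N(T)}\sum_{0<\gamma,\gamma'\leq T}T^{i\alpha(\gamma-\gamma')}\frac{4}{4+(\gamma-\gamma')^2},
\]
evaluated it for $|\alpha|<1$, and deduced that
\begin{equation}\label{eq:nstar}
N^*(T)\leq(\mathbf{C}+o(1))N(T)
\end{equation}
with $\mathbf{C}=\frac43$. The conjectured value is $\mathbf{C}=1$. Montgomery and Taylor \cite{Mon75} obtained $1.3275$, and Chirre, Gon\c{c}alves and de Laat \cite{CGL20} obtained $1.3208$, or $1.3155$ under the generalized Riemann hypothesis. The same constants appear in the study of $F$ outside $[-1,1]$, where it should tend to $1$: improving on \cite{CCCM22}, Carneiro, Milinovich and Ramos \cite{CMR25} showed that its long averages lie between $0.9303$ and $1.3208$.

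A second method, due to Conrey, Ghosh and Gonek \cite{CGG98}, mollifies $\zeta'(\rho)$. In the form given by Bui and Heath-Brown \cite{BH13}, it shows that $\frac{19}{27}$ of the zeros are simple. It only detects whether $\zeta'(\rho)$ vanishes, so by itself it says nothing about \eqref{eq:nstar}. Recently Xu \cite{Xu26} joined the two methods, and proved that $71.274\%$ of the zeros are simple and $85.368\%$ are distinct.

As for higher multiplicities, the mollifier method shows that $95.5\%$ of the zeros have $m_\rho\leq2$ \cite{CGG89}. Using higher correlations, Gon\c{c}alves, de Laat and Leijenhorst \cite{GLL23} obtained $96.14\%$ for $m_\rho\leq2$ and $97.87\%$ for $m_\rho\leq3$. Such bounds also control the multiple zeros of $\xi'$. Pair correlation for $\xi'$ itself shows that $88.25\%$ of its zeros are simple \cite{FGL14,CGL20}.

In the present paper we improve all these bounds, except the one for the simple zeros of $\zeta$. We write $N_d(T)$ for the number of distinct zeros and $N_{\geq k}(T)$ for the number of zeros with $m_\rho\geq k$, both up to height $T$.

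\begin{theorem}\label{th:intro}
Assume RH. There is $\varepsilon>0$ such that, for all large $T$,
\begin{equation}\label{eq:pairs}
\#\left\{(\rho,\rho'):0<\gamma,\gamma'\leq T,\ |\gamma-\gamma'|\leq\frac{\varepsilon}{\log T}\right\}\leq1.2895\,N(T).
\end{equation}
In particular, $N^*(T)\leq1.2895\,N(T)$ and $N_d(T)\geq0.8552\,N(T)$. Furthermore, for all large $T$,
\[
N_{\geq3}(T)\leq\frac{N(T)}{44},\qquad N_{\geq4}(T)\leq\frac{N(T)}{399},
\]
and at least $\frac{65}{66}$ of the zeros of $\xi'$ up to height $T$ are simple.
\end{theorem}

\begin{corollary}\label{co:F}
Assume RH and let $b\geq0$. If $\ell\geq\ell_0(b)$, then for all large $T$
\[
0.937\leq\frac1\ell\int_b^{b+\ell}F(\alpha,T)\,d\alpha\leq1.29.
\]
For the upper bound, $\ell_0$ does not depend on $b$.
\end{corollary}

A more precise statement is Theorem~\ref{th:main}. These results fall short of the conjectures, and the proportion of simple zeros that follows from \eqref{eq:pairs} is $71.05\%$, which is less than Xu's.

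\subsection{Strategy and layout}

At a zero of multiplicity $m$, the first $m-1$ derivatives of $\zeta$ vanish, and the explicit formula forces a certain sum over primes to have real part at least $m-1$. Using both facts at the same zero is Xu's idea. So are the uses of a long prime sum in a mixed moment, and of products of two short polynomials together with their fourth moments.

We add three things. First, we arrange this information into a single square that dominates $m-1$ for every $m$. Second, we show that the inequality survives when a multiple zero is replaced by a cluster. Third, we compute the moments of all the mollified derivatives of $\zeta$ and diagonalize them with Legendre polynomials. For triple zeros the prime sum then almost halves the bound given by the mollifier alone.

The moments are evaluated as in \cite{CGG98}. After applying the functional equation, one integrates a Dirichlet series against $\chi(1-s)$ term by term, a device that goes back to Atkinson \cite{Atk39} and Titchmarsh \cite[\S7.4]{Tit86}. The errors are treated as in \cite{BH13}, and $\zeta'/\zeta$ is written as the derivative of a quotient as in \cite{HLZ22}. Our mean values overlap with those in these papers and in \cite{BEN23,Xu26}, but we prove all the ones that we use.

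In \S\ref{sec:bounds} we gather some preliminary estimates. In \S\ref{sec:mean} we state the mean values, deduce the main results, and then prove the mean values. The numerical values are recorded in \S\ref{sec:num}.

\section{Estimates related to the Riemann zeta function}\label{sec:bounds}

Fix $\theta<\frac12$ and $\psi<1$. We put $L=\log(T/2\pi)$, $c=1+1/L$ and $e(x)=e^{2\pi ix}$, and we write the functional equation as $\zeta(1-s)=\chi(1-s)\zeta(s)$. The letter $C$ denotes constants that may change from line to line, and $\epsilon>0$ is arbitrarily small.

\begin{lemma}[{Gonek \cite[Lemma 2]{Gon84}}]\label{le:gonek}
For $x>0$, $1\leq\sigma\leq2$ and $T\leq T'\leq 3T$,
\[
\frac1{2\pi i}\int_{\sigma+iT}^{\sigma+iT'}\chi(1-s)x^{-s}ds=e(-x)\one_{T<2\pi x\leq T'}+O\Big(x^{-\sigma}\big(\mathcal E(T)+\mathcal E(T')\big)\Big),
\]
where $\mathcal E(U)=U^{\sigma-1/2}+U^{\sigma+1/2}/(|U-2\pi x|+U^{1/2})$.
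\end{lemma}

Let $r\geq0$, and let $a$ be a bounded, symmetric, real function on $[0,\infty)^r$, continuous outside finitely many hyperplanes and supported in $x_1+\dots+x_r\leq\psi$. The \emph{prime polynomial} of order $r$ with weight $a$ is
\[
P_a(s)=\frac{(-1)^r}{L^r}\sum_{n_1,\dots,n_r}\frac{\Lambda(n_1)\cdots\Lambda(n_r)}{(n_1\cdots n_r)^s}\,a\Big(\frac{\log n_1}L,\dots,\frac{\log n_r}L\Big)=\sum_n\frac{p_a(n)}{n^s}.
\]
Prime polynomials of order $0$ are constants. A product of two prime polynomials is again one, provided that its length is at most $T^\psi$.

\begin{lemma}\label{le:mertens}
Let $f(n)\ll\tau(n)^C$ for $n\leq T$. Suppose that $f(p_1\cdots p_r)=\phi(x_1,\dots,x_r)$ for distinct primes $p_i=e^{x_iL}$, where $\phi$ is fixed, bounded and continuous outside finitely many hyperplanes. Then
\[
\sum_n\frac{p_a(n)f(n)}n\longrightarrow(-1)^r\int a\phi .
\]
\end{lemma}

\begin{proof}
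Tuples containing a proper prime power or a repeated prime contribute $O(1/L)$. For the others, apply Mertens' theorem in each variable.
\end{proof}

\begin{lemma}\label{le:local}
Let $J$ be the prime polynomial of order $1$ with weight $\frac2\psi(1-\frac x\psi)_+$. For $t\asymp T$,
\[
\sum_{\gamma'}\Big(\frac{\sin(\psi(\gamma'-t)L/2)}{\psi(\gamma'-t)L/2}\Big)^2=\frac1\psi+\Re J\big(\tfrac12+it\big)+O\Big(\frac1L\Big).
\]
\end{lemma}

\begin{proof}
This is the explicit formula \cite[Lemma 1]{GG07} for the Fej\'er kernel, as in \cite[\S3]{Xu26}. The prime terms give $\Re J$, the gamma factor gives $\frac{\log(t/2\pi)}{\psi L}+O(1/T)$, and the poles give $O(1/T)$.
\end{proof}

By a \emph{quotient} we mean a product of boundedly many factors
\[
R(s)=\prod_i\frac{\zeta(s+\beta_i/L)}{\zeta(s+\alpha_i/L)},\qquad-\tfrac15\leq\Re\alpha_i,\Re\beta_i\leq2 .
\]
We attach to it $\widehat R(w)=\prod_i\frac{w+\alpha_i}{w+\beta_i}$ and $V=1+\max_i(|\alpha_i|+|\beta_i|)$. Let $c_k(m)$ be the Ramanujan sum.

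\begin{lemma}\label{le:sieve}
Let $R$ be a quotient, let $|b|\leq\frac1{10}$, and write $\zeta(s)R(s+b/L)=A(s)=\sum\lambda(m)m^{-s}$. For $x\leq T$ and any fixed $B$,
\[
\sum_{k\leq T^\theta}\frac{\mu^2(k)}k\bigg|\sum_{m\leq kx}\lambda(m)\Big(e\Big(-\frac mk\Big)-\frac{c_k(m)}{\varphi(k)}\Big)\bigg|\ll VTL^{-B}.
\]
\end{lemma}

\begin{proof}
For $1\leq Y\leq T^2$, let
\[
S(Q,Y)=\sum_{Q<q\leq2Q}\ \sum_{\omega\bmod q}^{*}\ \max_{y\leq Y}\Big|\sum_{m\leq y}\lambda(m)\omega(m)\Big|,
\]
where $\omega$ runs over primitive characters. We claim that
\begin{equation}\label{eq:vaughan}
S(Q,Y)\ll L^C\big(Y+Y^{5/6}Q+Y^{1/2}Q^2+VY^{1/3}Q^{5/2}\big).
\end{equation}
Apply Heath-Brown's identity \cite[\S13.3]{IK04} to each M\"obius factor of $\lambda$, and split all variables dyadically. On $[1,Y]$, this writes $\lambda$ as a sum of $O(L^C)$ convolutions of boundedly many bounded sequences, in which every factor longer than $Y^{1/3}$ has the form $n^{-\beta}$ with $|\beta|\ll V$. If one factor is longer than $Y^{2/3}$, the P\'olya--Vinogradov inequality gives the last term of \eqref{eq:vaughan}. Otherwise the factors can be put in two groups, each of length $O(Y^{2/3})$, and the maximal bilinear large sieve \cite[Ch.~28]{Dav00} gives the other three terms.

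Now put $d=(m,k)$, and expand $e(-m/k)$ in characters modulo $k/d$. The principal character gives $c_k(m)/\varphi(k)$. Any other character is induced by a primitive $\omega$ modulo some $q>1$, with $k=dqh$, and its Gauss sum has size at most $\sqrt q$. If $A_p$ denotes the Euler factor of $A$, then
\[
\sum_{(m,h)=1}\frac{\lambda(dm)}{m^s}=A(s)\prod_{p|h}A_p(s)^{-1}\prod_{p|d}p^s\big(1-A_p(s)^{-1}\big)=A(s)\sum_n\frac{g(n)}{n^s},
\]
where $\sum_n|g(n)|n^{-1/3}\ll\tau(dh)^C$. Hence the sum in the statement is
\[
\ll L\sum_{d,h\leq T^\theta}\frac1{dh^2}\sum_{Q\leq T^\theta}Q^{-3/2}\sum_n|g(n)|\,S\Big(Q,\frac{2QhT}n\Big),
\]
with $Q$ running over powers of $2$. By \eqref{eq:vaughan}, each $Q$ contributes
\[
\ll L^C\big(TQ^{-1/2}+T^{5/6}Q^{1/3}+T^{1/2}Q+VT^{1/3}Q^{4/3}\big).
\]
As $\theta<\frac12$, this is acceptable if $\max(Q,V)>L^{B'}$ with $B'$ large. In the remaining case the terms with $n>\sqrt T$ are negligible by \eqref{eq:vaughan}. For $n\leq\sqrt T$, the series $\sum\lambda(m)\omega(m)m^{-s}$ is a quotient of shifted $L$-functions of $\omega$. The classical zero-free region and Siegel's theorem then give $S(Q,Y)\ll Y\exp(-c_1\sqrt L)$ for some $c_1>0$.
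\end{proof}

\section{Mean values over the zeros}\label{sec:mean}

We write $\E f$ for the average of $f(\rho)$ over $T<\gamma\leq2T$, and
\[
\|f\|^2=\E|f|^2,\qquad\Cov(f,g)=\E f\overline g-\E f\,\E\overline g,\qquad\sigma(f)^2=\Cov(f,f).
\]
Moving the endpoints by $O(1)$, which does not affect our theorems, we may suppose that $\zeta'/\zeta\ll L^2$ at both heights for $-1\leq\Re s\leq2$.

Let $q$ be a smooth real function on $[0,\infty)$ vanishing for $u\geq\theta$, and put
\[
Q(u)=\int_u^\infty q,\qquad G_q(s)=\zeta(s)\sum_k\frac{\mu(k)}{k^s}Q\Big(\frac{\log k}L\Big).
\]
To a function $w(u,y)=\sum_{i=1}^dq_i(u)(u+y)^i$, with each $q_i$ of this kind, we attach
\[
M_w(s)=-\sum_{i=1}^d(-L)^{-i}G_{q_i}^{(i)}(s).
\]
Then $M_w(\rho)=0$ whenever $m_\rho>d$. With $u$ running over $[0,\infty)$ and $y$ over $[0,1]$, define
\[
\langle w,w'\rangle=\int\Big(\int w\,du\Big)\Big(\int w'du\Big)dy+\iint ww'-\int\Big(\int w\,dy\Big)\Big(\int w'dy\Big)du .
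\]
We shall prove the following three results.

\begin{proposition}\label{pr:PP}
Let $P_a,P_{a'}$ have orders $r\geq r'$. Then $\E P_a\overline{P_{a'}}\to0$ if $r\geq r'+2$, and otherwise
\[
\E P_a\overline{P_{a'}}\longrightarrow r!\int a(x_1,\dots,x_r)\,a'(x_1,\dots,x_{r'})\,x_1\cdots x_r\,dx_1\cdots dx_r .
\]
\end{proposition}

\begin{proposition}\label{pr:MM}
We have $\E M_w\overline{M_{w'}}\to\langle w,w'\rangle$. Moreover, uniformly for $|b|\leq\frac1{10}$, we have $\E|G_q(\rho+b/L)|^2\ll1$.
\end{proposition}

\begin{proposition}\label{pr:MP}
We have $\E M_w\to\iint w$. If $P_a$ has order $1$, then $\E M_w\overline{P_a}\to\langle w,a(u+y)\rangle$. If $P_a$ has order $2$ and $w=q(u)(u+y)$, then
\[
\E M_w\overline{P_a}\longrightarrow\iiint q(u)\,a(x,x')\,\mathfrak c(u;x,x')\,du\,dx\,dx',
\]
where
\begin{align*}
\mathfrak c(u;x,x')&=-xx'+\big(x+x'-u-\tfrac12\big)\one_{x+x'>u}+\mathfrak d(u;x,x')+\mathfrak d(u;x',x),\\
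\mathfrak d(u;x,x')&=\big(\tfrac12-x'-\tfrac12x'^2-(1-x')(x-u)\big)\one_{x>u}.
\end{align*}
\end{proposition}

These limits depend continuously on the $q_i\in L^2[0,\frac12]$, and on $\psi$ when the weights $a$ are dilated by $\psi$. We may therefore compute with $\psi=1$ and with polynomials $q_i$ on $[0,\frac12]$. We call the resulting numbers \emph{limiting values}. Admissible choices come arbitrarily close to them.

Let $\ell_j$ be the Legendre polynomials on $[0,1]$, normalized by $\ell_j(0)=1$, so that $\int_0^1\ell_j^2=\frac1{2j+1}$. Put $\ell_j^-(u)=\ell_j(-u)$. The function
\begin{equation}\label{eq:w}
w(u,y)=\sum_{j=1}^dq_j(u)\big(\ell_j^-(u)-\ell_j(y)\big)
\end{equation}
vanishes at $y=-u$, so it has the form required above. By orthogonality, for $P_a$ of order $1$,
\begin{equation}\label{eq:legendre}
\begin{gathered}
\E M_w\to\sum_j\int q_j\ell_j^-,\qquad\sigma(M_w)^2\to\sum_j\frac{(\int q_j)^2+\int q_j^2}{2j+1},\\
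\Cov(M_w,P_a)\to-\sum_j\int q_j\kappa_j,
\end{gathered}
\end{equation}
where $\kappa_j(u)=\nu_j(u)+\int_0^\infty\nu_j$ and $\nu_j(u)=\int_0^1a(u+y)\ell_j(y)\,dy$.

We can now prove our main result. Let $n_\varepsilon(\rho)$ be the number of zeros $\rho'$ with $|\gamma'-\gamma|\leq\varepsilon/L$, including $\rho$ itself.

\begin{theorem}\label{th:main}
Assume RH. Then
\begin{align}
&\lim_{\varepsilon\to0}\limsup_{T\to\infty}\E(n_\varepsilon-1)\leq0.28945,\label{eq:A}\\
&\limsup_{T\to\infty}\E\Big(\one_{m_\rho\geq3}\Big(\frac{m_\rho-1}2\Big)^2\Big)\leq\frac1{44.29},\qquad\limsup_{T\to\infty}\E\,\one_{m_\rho\geq4}\leq\frac1{399.1}.\label{eq:B}
\end{align}
\end{theorem}

\begin{proof}
We begin with \eqref{eq:A}. Let $J$ be as in Lemma~\ref{le:local}, and let $P$ be the prime polynomial of order $1$ with weight $\one_{[0,\psi/2]}$. Write $P^2=D_1+D_2$, where $D_1$ consists of the terms with $x_1+x_2\leq\psi/2$. Let $M=M_w=G_q'/L$, where $w=q(u)(u+y)$ and $q$ approximates $\frac{17}{40}+3u$ on $[0,\frac12]$. Define
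\begin{equation}\label{eq:Phi}
\Phi=\frac7{12}+\frac5{12}\Re J+\frac14\Big(\Re P-\frac7{16}\Big)^2-\Re M .
\end{equation}

Suppose that $n=n_\varepsilon(\rho)\geq2$. By Lemma~\ref{le:local}, $\Re J(\rho)\geq(1-\varepsilon^2)n-1/\psi-o(1)$. Given $\eta>0$, take $\psi$ close to $1$ and $\varepsilon$ small. For large $T$ we then have
\begin{equation}\label{eq:point}
\Phi(\rho)+\Re M(\rho)\geq(1-\eta)\frac{5n+2}{12}\geq(1-\eta)\sqrt{n-1},
\end{equation}
because $(5n+2)^2-144(n-1)=(n-2)(25n-74)\geq0$ for integers $n\geq2$.

At such a zero $M$ is small. Indeed, $G_q$ has a second zero $\rho'$ with $|\rho-\rho'|\leq\varepsilon/L$, possibly equal to $\rho$, so that for $\varepsilon\leq\frac1{20}$
\[
G_q'(\rho)=\frac{\rho-\rho'}{2\pi i}\oint_{|s-\rho|=\frac1{10L}}\frac{G_q(s)\,ds}{(s-\rho)^2(s-\rho')}.
\]
By Cauchy--Schwarz and Proposition~\ref{pr:MM}, $\|M\one_{n_\varepsilon\geq2}\|\ll\varepsilon$. Thus \eqref{eq:point} gives
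\begin{equation}\label{eq:stable}
(1-\eta)\big(\E(n_\varepsilon-1)\big)^{1/2}\leq\|\Phi\|+O(\varepsilon).
\end{equation}

We cannot evaluate $\|\Phi\|$, since its expansion contains polynomials longer than $T$, such as $J^2$. Instead we use $2(\Re P)^2=|P|^2+\Re D_1+\Re D_2$ to write $\Phi=\text{const}+\Re f+h$, where
\[
f=\frac5{12}J-\frac{11}{32}P+\frac18D_2-M,\qquad h=\frac18\big(\Re(P+D_1)+|P|^2\big).
\]
Then $\|\Phi\|^2\leq(\E\Phi)^2+(\sigma(f)+\sigma(h))^2$, and all three quantities are covered by Propositions~\ref{pr:PP}--\ref{pr:MP}. Their limiting values, computed in \S\ref{sec:num}, satisfy
\begin{equation}\label{eq:values}
0<\E\Phi<0.28649,\qquad\sigma(f)<0.41554,\qquad\sigma(h)<0.03984 .
\end{equation}
Since $0.28649^2+0.45538^2<0.28945$, we obtain \eqref{eq:A} from \eqref{eq:stable}.

We turn to \eqref{eq:B}. Let $w$ be as in \eqref{eq:w}, let $t>0$, and put $Y=M_w-t(J-d)$. At a zero with $m_\rho>d$, Lemma~\ref{le:local} gives
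\begin{equation}\label{eq:high}
\Re(1-Y(\rho))\geq1+t\big(m_\rho-d-1/\psi\big)-o(1).
\end{equation}
It remains to make $\|1-Y\|^2=|1-\E Y|^2+\sigma(Y)^2$ small. We work with limiting values. For functions on $[0,\frac12]$ put
\[
\widetilde g=g-\frac23\int_0^{1/2}g,\qquad\{g,g'\}=\int_0^{1/2}\widetilde g\,g',
\]
so that $\int q\int\widetilde g+\int q\widetilde g=\int qg$ for every $q$. Let $\kappa_j$ correspond to $J$, and set
\begin{gather*}
z=\sum_{j\leq d}(2j+1)\{\ell_j^-,\ell_j^-\},\qquad v=d-\frac13-\sum_{j\leq d}(2j+1)\{\ell_j^-,\kappa_j\},\\
s=\frac29-\sum_{j\leq d}(2j+1)\{\kappa_j,\kappa_j\}.
\end{gather*}
Let $Y_0=M_w$ with $q_j=(2j+1)\widetilde{\ell_j^-}$, and let $Y_1=M_w-(J-d)$ with $q_j=-(2j+1)\widetilde{\kappa_j}$. Proposition~\ref{pr:PP} gives $\E J=\frac13$ and $\sigma(J)^2=\frac29$. By \eqref{eq:legendre},
\[
\E Y_0=\sigma(Y_0)^2=z,\qquad\E Y_1=v,\qquad\sigma(Y_1)^2=s,\qquad\Cov(Y_0,Y_1)=0 .
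\]
With $Z=1+z+v^2/s$ and $Y=(Y_0+\frac vsY_1)/Z$, we find that $\|1-Y\|^2=1/Z$ and $t=v/(sZ)$. By \S\ref{sec:num}, we have $Z>44.29$ and $t>\frac12$ for $d=2$, while $Z>399.1$ and $t>0$ for $d=3$. Now \eqref{eq:B} follows from \eqref{eq:high} on letting $\psi\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:intro}]
Summing Theorem~\ref{th:main} over dyadic ranges gives \eqref{eq:pairs} and the bounds for $N_{\geq3}$ and $N_{\geq4}$. The pairs with $\gamma=\gamma'$ number $N^*(T)$. Since $1-\frac1m\leq\frac{m-1}2$, we also have $N-N_d\leq\frac12(N^*-N)$.

Let $\Xi(t)=\xi(\frac12+it)$. Under RH the zeros of $\Xi'$ are real, there are $N(T)+O(\log T)$ of them in $(0,T]$, and $(\Xi'/\Xi)'<0$ away from the zeros of $\Xi$. Hence a multiple zero of $\Xi'$ is a zero of $\Xi$ with $m_\rho\geq3$, and the number of non-simple zeros of $\Xi'$ is $\sum_{m_\rho\geq3}\frac{m_\rho-1}{m_\rho}$. For $m\geq3$ we have $\frac{m-1}m\leq\frac23(\frac{m-1}2)^2$, so \eqref{eq:B} concludes the proof.
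\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:F}]
Put $x=(\gamma-\gamma')\frac{\log T}{2\pi}$, and let $\widehat g$ be the Fourier transform of a Schwartz function $g$. Then
\begin{equation}\label{eq:fourier}
\frac1\ell\int_{\mathbb R}g\Big(\frac{\alpha-b}\ell\Big)F(\alpha,T)\,d\alpha=\frac1{N(T)}\sum_{\gamma,\gamma'}e(bx)\,\widehat g(-\ell x)\frac4{4+(\gamma-\gamma')^2}.
\end{equation}
Divide $(0,T]$ into intervals of length $\varepsilon/\log T$, containing $n_1,n_2,\dots$ zeros. By \eqref{eq:pairs}, $\sum n_i^2\ll N(T)$. So the pairs not counted in \eqref{eq:pairs} contribute to \eqref{eq:fourier} at most
\[
\ll_{g,\varepsilon}\frac1{\ell^2N(T)}\sum_{i,j}\frac{n_in_j}{1+(i-j)^2}\ll\ell^{-2}.
\]
Taking $g\geq\one_{[0,1]}$ with $\int g\leq1+\eta$ proves the upper bound.

For the lower bound take $b=0$, and $g$ even with $0\leq g\leq\frac12\one_{[-1,1]}$ and $\int g\geq1-\eta$. Then $\widehat g\geq-0.2173-\eta$, since $\min_y\frac{\sin y}y>-0.2173$. Separating the $N(T)$ diagonal terms, we get
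\[
\frac1\ell\int_0^\ell F\geq1-0.2173\cdot0.2895-O(\eta)-O_{g,\varepsilon}(\ell^{-2}),
\]
which exceeds $0.93705$ for small $\eta$ and large $\ell$. Finally, $\int_0^bF\ll1+b$ by the upper bound.
\end{proof}

\subsection{The contour}

Let each of $X$ and $Y$ be either a prime polynomial or a function $G_q(s+b/L)$ with $|b|\leq\frac1{10}$. Put $H=\zeta'/(L\zeta)$ and
\[
I(U,U')=\frac1T\int_T^{2T}U(c+it)\,U'(1-c-it)\,dt .
\]
We integrate $\frac{\zeta'}\zeta(s)X(s)Y(1-s)$ around the rectangle $1-c\leq\Re s\leq c$, $T\leq\Im s\leq2T$. By the convexity bound, $X(s)Y(1-s)\ll T^{\max(\psi,\frac12+\theta)+\epsilon}$ there, so the horizontal sides are negligible. On the left side we use
\[
-\frac{\zeta'}\zeta(1-c+it)=\log\frac t{2\pi}+\frac{\zeta'}\zeta(c-it)+O\Big(\frac1t\Big).
\]
This gives
\begin{equation}\label{eq:three}
\E X(\rho)Y(1-\rho)=I(Y,X)+I(HY,X)+I(HX,Y)+o(1),
\end{equation}
after two simplifications. First, the left side really produces the first two integrals with $-t$ in place of $t$. This amounts to conjugating the integral and the shifts, which leaves all the limits below unchanged. Second, the first integral carries the weight $\frac1L\log\frac t{2\pi}$. This is removed by integration by parts, since our estimates hold on every subinterval $[T,T']$, with the main term multiplied by $(T'-T)/T$.

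If $U'=P_a$ and $U=\sum f(n)n^{-s}$, termwise integration gives
\begin{equation}\label{eq:diag}
I(U,P_a)=\sum_n\frac{f(n)p_a(n)}n+O(T^{\psi-1+\epsilon}).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:PP}]
Apply \eqref{eq:three}, \eqref{eq:diag} and Lemma~\ref{le:mertens}. At a product of $r$ distinct primes, the coefficient of $P_{a'}$ is $(-1)^rr!\,a'x_1\cdots x_r$ if $r'=r$, and vanishes otherwise. Multiplication by $H$ raises the order by one and replaces $a'$ by the symmetrization of $a'\otimes1$. So only $I(Y,X)$ survives when $r=r'$, only $I(HP_{a'},P_a)$ survives when $r=r'+1$, and nothing survives when $r\geq r'+2$.
\end{proof}

\subsection{The integral against a mollified zeta function}

Let $X(s)=G_q(s+b/L)$. Extend $Q$ smoothly to $\mathbb R$ with compact support. By Laplace inversion,
\begin{equation}\label{eq:laplace}
Q(u)e^{-bu}=\frac1{2\pi i}\int_{(1)}\widehat Q(\alpha-b)e^{-\alpha u}d\alpha,
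\end{equation}
with $\widehat Q$ rapidly decreasing on vertical lines. Thus, for $\Re s\geq c$, the function $X$ is a superposition of the quotients $\zeta(s+b/L)/\zeta(s+\alpha/L)$. We say that a quantity has \emph{kernel} $K(\alpha)$ if it equals $\frac1{2\pi i}\int_{(1)}\widehat Q(\alpha-b)K(\alpha)\,d\alpha$.

\begin{lemma}\label{le:key}
Let $R$ be a quotient. Uniformly for $|b|\leq\frac1{10}$, and up to an error $O(V^C/L)$, the integral $I(R,X)$ has kernel
\begin{equation}\label{eq:kernel}
\frac1{2\pi i}\int_{(1/2)}\frac{\widehat R(w)}{\widehat R(\alpha)}\,\frac{(\alpha-b)\,e^{w-b}}{(w-b)(\alpha-w)}\,dw .
\end{equation}
\end{lemma}

\begin{proof}
Put $z=s-b/L$, and let $A$ and $\lambda$ be as in Lemma~\ref{le:sieve}. By the functional equation,
\[
R(s)X(1-s)=\chi(1-z)A(z)\sum_k\mu(k)Q\Big(\frac{\log k}L\Big)k^{z-1}.
\]
Apply Lemma~\ref{le:gonek} with $x=m/k$. Its error terms add up to $O(T^{1/2+\theta+\epsilon})$, and so does the effect of the shift on the endpoints. By Lemma~\ref{le:sieve}, $I(R,X)$ equals
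\begin{equation}\label{eq:ramanujan}
\frac{2\pi}T\sum_k\frac{\mu(k)}kQ\Big(\frac{\log k}L\Big)\sum_{\frac{kT}{2\pi}<m\leq\frac{kT}\pi}\lambda(m)\frac{c_k(m)}{\varphi(k)}+O\Big(\frac VL\Big).
\end{equation}
The sum here is trivially $O(L^C)$, and \eqref{eq:kernel} is $O((V+|\alpha|)^C)$. So, after enlarging $C$, we may assume that $V\leq L^\delta$ for a small fixed $\delta>0$.

For squarefree $k$, multiplicativity gives
\[
\sum_m\frac{\lambda(m)c_k(m)}{\varphi(k)m^z}=A(z)\prod_{p|k}g_p(z),\qquad g_p(z)=\frac{p(1-A_p(z)^{-1})-1}{p-1},
\]
and $g_p(z)\ll p^{-\Re z}$ for $\frac34\leq\Re z\leq c$. Use Perron's formula, truncated at height $T^{1/2}$, and move the line to $\Re z=\frac34$. Under RH, the inner sum of \eqref{eq:ramanujan} is the sum of the residues, up to $O(T^{3/4+\epsilon})$.

Write $z=1+(w-b)/L$. The poles are at $w=b$ and $w=-\beta_i$. They lie inside the rectangle $\mathcal C$ given by $-3\leq\Re w\leq\frac12$, $|\Im w|\leq V+1$, so we express the residues as an integral over $\mathcal C$. After inserting \eqref{eq:laplace}, the sum over $k$ becomes the absolutely convergent product $\prod_p(1-p^{(w-\alpha)/L}g_p(z))$. If $\varrho(p)$ is the coefficient of $R$ at $p$, its factors are
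\[
1-p^{-1-(\alpha-b)/L}-\varrho(p)p^{-1-\alpha/L}+p^{-1-(\alpha-w)/L}+O(p^{-3/2}).
\]
The product is therefore $O(L^C)$, so the range $|\alpha|>L^\delta$ is negligible. It equals
\[
\frac{\zeta(1+(\alpha-w)/L)}{\zeta(1+(\alpha-b)/L)\,R(1+\alpha/L)}
\]
times a function of the shifts $\alpha/L,w/L,b/L,\alpha_i/L,\beta_i/L$ that is holomorphic near the origin. This function is $1$ at the origin, where $R=1$ and $g_p=0$.

Now use $\zeta(1+x/L)=\frac Lx(1+O(|x|/L))$ in this expression and in $A(z)$, together with
\[
\frac{(T/\pi)^z-(T/2\pi)^z}z=\frac T{2\pi}e^{w-b}\Big(1+O\Big(\frac VL\Big)\Big).
\]
We obtain \eqref{eq:kernel} with $\mathcal C$ in place of the vertical line. The integrand is $O(|w|^{-2})$ for large $w$ with $\Re w\leq\frac12$, so the two contours give the same value.
\end{proof}

The lemma extends to superpositions of quotients with rapidly decreasing weights, because its error is polynomial in $V$. In particular, by Cauchy's formula applied to
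\[
H\Big(s+\frac\beta L\Big)=\frac{\partial}{\partial\eta}\,\frac{\zeta(s+(\beta+\eta)/L)}{\zeta(s+\beta/L)}\bigg|_{\eta=0}
\]
on the circle $|\eta|=\frac1{10}$, we have the following rule:
\begin{equation}\label{eq:rule}
\text{a factor }H\Big(s+\frac\beta L\Big)\text{ multiplies }\frac{\widehat R(w)}{\widehat R(\alpha)}\text{ by }\frac1{\alpha+\beta}-\frac1{w+\beta}.
\end{equation}

\subsection{The second moments}

\begin{proof}[Proof of Proposition~\ref{pr:MM}]
Take $X=G_q(s+b/L)$ and $Y=G_{q'}(s+b'/L)$ in \eqref{eq:three}, and expand $Y$ by \eqref{eq:laplace} with a variable $\alpha'$. Lemma~\ref{le:key} applies to all three integrals, uniformly in $b$ and $b'$. Choosing $q'=q$ and $b'=\overline b$ gives the second assertion.

To compute the kernels we may suppose, by continuity, that $b$, $-b'$ and $0$ are distinct. Put
\[
W(w)=\frac{(w+\alpha')(\alpha+b')}{(w+b')(\alpha+\alpha')},\qquad\kappa=\frac{(b-\alpha)(b'-\alpha')}{\alpha+\alpha'},\qquad E(b)=\frac{1-e^{-b}}b,
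\]
so that $W(b)=1+\frac\kappa{b+b'}$. Taking residues in \eqref{eq:kernel}, we see that $I(Y,X)$ has kernel $1+\kappa E(b+b')$. By \eqref{eq:rule}, $I(HY,X)$ has kernel
\[
W(b)\Big(\frac1\alpha-\frac1b\Big)-\frac{\kappa e^{-b-b'}}{b+b'}\Big(\frac1\alpha+\frac1{b'}\Big)+W(0)\frac{(\alpha-b)e^{-b}}{\alpha b}.
\]
The kernel of $I(HX,Y)$ is obtained by exchanging $(\alpha,b)$ and $(\alpha',b')$. Comparing the coefficients of $1$, $e^{-b}$, $e^{-b'}$ and $e^{-b-b'}$, one checks that the three kernels add up to
\begin{equation}\label{eq:sum}
\int_0^1\Big(1+\frac{b-\alpha}\alpha e^{-by}\Big)\Big(1+\frac{b'-\alpha'}{\alpha'}e^{-b'y}\Big)dy+\kappa\big(E(b+b')-E(b)E(b')\big).
\end{equation}

By \eqref{eq:laplace}, $Q(0)$ has kernel $1$, and $w_b(u,y)=-q(u)e^{-b(u+y)}$ has kernel $(b-\alpha)e^{-\alpha u-by}$. Define $Q^\dagger$ and $w'_{b'}$ in the same way from $q'$. Then \eqref{eq:sum} says that
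\[
\E X(\rho)Y(1-\rho)\longrightarrow Q(0)Q^\dagger(0)+Q(0)\iint w'_{b'}+Q^\dagger(0)\iint w_b+\langle w_b,w'_{b'}\rangle .
\]
The convergence is uniform, so we may apply $-(-\partial_b)^i$ and $-(-\partial_{b'})^{i'}$ at the origin, with $i,i'\geq1$. This removes the first three terms and turns $w_b$ into $q(u)(u+y)^i$. Since $1-\rho=\overline\rho$, the result follows by linearity.
\end{proof}

\subsection{The mixed moments}

\begin{proof}[Proof of Proposition~\ref{pr:MP}]
By Propositions~\ref{pr:PP} and \ref{pr:MM} and Cauchy--Schwarz, we may assume that $a$ is smooth. Take $X=G_q(s+b/L)$ and $Y=P_a$ in \eqref{eq:three}. By Laplace inversion, $P_a$ is a superposition of the products $\prod_iH(s+\beta_i/L)$ with $\Re\beta_i=1$. Since
\[
\frac1{\alpha+\beta}-\frac1{w+\beta}=\int_0^\infty e^{-\beta x}\big(e^{-\alpha x}-e^{-wx}\big)dx,
\]
rule \eqref{eq:rule} shows that Lemma~\ref{le:key} holds for $P_a$ with $\widehat R(w)/\widehat R(\alpha)$ replaced by $\int a(\mathbf x)\Pi(w)\,d\mathbf x$, where
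\[
\Pi(w)=\prod_{i\leq r}\big(e^{-\alpha x_i}-e^{-wx_i}\big).
\]
On the support of $a$ we have $\sum x_i<1$, so $e^w\Pi(w)$ is bounded for $\Re w\leq\frac12$. We may thus close the contour to the left, meeting only the poles $w=b$ and, for $I(HY,X)$, $w=0$.

The integral $I(HX,Y)$ is given by \eqref{eq:diag} and Lemma~\ref{le:mertens}, because the quotient $\zeta(s+b/L)/\zeta(s+\alpha/L)$ has coefficient $e^{-bx}-e^{-\alpha x}$ at a prime $e^{xL}$. Altogether, the limit of $\E X(\rho)\overline{P_a(\rho)}$ has kernel $\int a(\mathbf x)K_r\,d\mathbf x$, where
\[
K_r=\Pi(b)\Big(1+\frac1\alpha-\frac1b\Big)+\Pi(0)\frac{(\alpha-b)e^{-b}}{\alpha b}+\sum_{j\leq r}x_j\prod_{i\neq j}\big(e^{-\alpha x_i}-e^{-bx_i}\big).
\]

For $r=0$ we have $K_0=1+\frac{b-\alpha}\alpha E(b)$, which is the kernel of $Q(0)+\iint w_b$. For $r=1$,
\[
K_1=\int_0^x\Big(1+\frac{b-\alpha}\alpha e^{-by}\Big)dy+(b-\alpha)\int_0^x\big(e^{-b(x-u)}-E(b)\big)e^{-\alpha u}du,
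\]
so $\int aK_1$ is the kernel of $Q(0)\int xa(x)\,dx+\langle w_b,a(u+y)\rangle$. Differentiating in $b$ gives the first two assertions.

For $r=2$, put $\Delta=e^{-\alpha x}-1$ and $\Delta'=e^{-\alpha x'}-1$. Then $K_2$ vanishes at $b=0$, and its derivative there is
\[
xx'+\Big(\frac12+\frac1\alpha\Big)\Delta\Delta'+\Big(x+\frac{x^2}2+\frac x\alpha\Big)\Delta'+\Big(x'+\frac{x'^2}2+\frac{x'}\alpha\Big)\Delta .
\]
At $b=0$, the functions $e^{-\alpha y}$ and $e^{-\alpha y}/\alpha$ are the kernels of $\int q(u)\one_{u>y}\,du$ and $\int q(u)(u-y)_+du$ respectively. Substituting these for $y=0,x,x',x+x'$ gives $\int q(u)\mathfrak c(u;x,x')\,du$.
\end{proof}

\section{Numerical considerations}\label{sec:num}

All moments in this section are limiting values.

\medskip
\textbf{The moments in \eqref{eq:values}.} For $w=q(u)(u+y)$, formula \eqref{eq:legendre} and Proposition~\ref{pr:MP} give $\Cov(M,U)=\int_0^{1/2}q\,\mathfrak c_U$, where
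\[
\mathfrak c_J=-\frac14+\frac{u^2}2-\frac{u^3}3,\qquad\mathfrak c_P=-\frac16+\frac{u^2}2,\qquad\mathfrak c_{D_2}=-\frac3{128}+\frac u{24}+\frac{u^2}8-\frac{2u^3}3 .
\]
They also give $\E M=\int q(u)(u+\frac12)\,du$ and $\sigma(M)^2=\frac1{12}((\int q)^2+\int q^2)$. With $q=\frac{17}{40}+3u$, and using Proposition~\ref{pr:PP} for the other entries, the means and covariances are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|cccc|}
\hline
 & mean & $J$ & $P$ & $D_2$ & $M$\\ \hline
$J$ & $\frac13$ & $\frac29$ & $\frac18$ & $\frac1{30}$ & $-\frac{63}{512}$\\
$P$ & $\frac18$ & & $\frac7{64}$ & $\frac5{192}$ & $-\frac{21}{320}$\\
$D_2$ & $0$ & & & $\frac5{192}$ & $-\frac{467}{30720}$\\
$M$ & $\frac{151}{320}$ & & & & $\frac{2409}{25600}$\\ \hline
\end{tabular}
\end{center}
Hence $\sigma(f)^2=0.172662\ldots$. Since $\E(\Re P)^2=\frac1{16}$, we also have
\[
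\E\Phi=\frac{13}{18}+\frac{37}{1024}-\frac{151}{320}=0.286480\ldots .
\]
Finally let $g=P+D_1$. The polynomials $g^2$, $gP$ and $P^2$ have length at most $T^\psi$, and Proposition~\ref{pr:PP} gives
\[
\E g=\E|P|^2=\tfrac18,\qquad\E g^2=0,\qquad\E|g|^2=\tfrac9{64},\qquad\E g|P|^2=\E|P|^4=\tfrac1{32}.
\]
Therefore $64\,\sigma(h)^2=\frac9{128}+\frac1{16}+\frac1{32}-\frac1{16}=\frac{13}{128}$. This proves \eqref{eq:values}.

\medskip
\textbf{Higher multiplicities.} For the weight $2(1-x)_+$ of $J$, the functions and constants needed for \eqref{eq:B} are the following. The last three columns include the factor $2j+1$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$j$ & $\ell_j^-$ & $\kappa_j$ & $\{\ell_j^-,\ell_j^-\}$ & $\{\ell_j^-,\kappa_j\}$ & $\{\kappa_j,\kappa_j\}$\\ \hline
$1$ & $1+2u$ & $\frac12-u^2+\frac23u^3$ & $\frac{19}8$ & $\frac{203}{320}$ & $\frac{3501}{17920}$\\
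$2$ & $1+6u+6u^2$ & $\frac1{30}+u^2(1-u)^2$ & $\frac{77}4$ & $\frac{271}{672}$ & $\frac{13}{1512}$\\
$3$ & $1+12u+30u^2+20u^3$ & $u^2(1-u)^2(2u-1)$ & $\frac{24739}{128}$ & $-\frac{4171}{23040}$ & $\frac{1151}{3041280}$\\ \hline
\end{tabular}
\end{center}
For $d=2$ we get $1+z=\frac{181}8$, $v=\frac{1409}{2240}$ and $s=\frac{8833}{483840}$, so that $Z=44.29\ldots$ and $t=0.77\ldots$. For $d=3$ we get $1+z>215.89$, $v>1.81$ and $0<s<0.01788$, so that $Z>399.1$.

If $J$ is left out, the bound is $1/(1+z)$. This is $\frac8{27}$ for $d=1$ and $\frac8{181}$ for $d=2$, in agreement with \cite{CGG98} and \cite{CGG89}.

\medskip
\textbf{Choice of parameters.} The coefficients in \eqref{eq:Phi} were chosen to keep the computation short. The only constraint among them is that the coefficient of $\Re J$ be at least $\sqrt2-1$, which is what \eqref{eq:point} needs at $n=3$. Other kernels and more prime factors should give a slightly smaller constant in \eqref{eq:pairs}. A substantial gain would seem to require Lemma~\ref{le:sieve} for some $\theta>\frac12$, which we cannot prove.

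\end{document}
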